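\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Hermite's constant of function fields with many rational places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermite's constant, function field, rational place, vector bundle}
\subjclass[2020]{11G20, 11G50, 14H60}

\begin{abstract}
In this article, we show that Minkowski's bound for Hermite's constant of a function field is not always sharp, even asymptotically. For every finite field and every rank $n\ge 2$, there are function fields of every large genus for which the bound is too large by a factor exponential in the genus. As a consequence, in even rank Hermite's constant is not determined by the rank, the genus and the constant field.
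\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a function field of genus $g$ with full constant field $\F_q$, and let $X$ be the corresponding smooth projective curve. We write $N_1(K)$ for the number of rational places of $K$ and $h$ for its class number. Unless stated otherwise, bundles and divisors are defined over $\F_q$.

In the geometry of numbers over $K$, the role of lattices is played by vector bundles on $X$, and that of short vectors by line subbundles of large degree. For a vector bundle $E$ of rank $n$, let $\mu(E)$ be the largest degree of a line subbundle and put $s(E)=\deg E-n\mu(E)$. \emph{Hermite's constant} of $K$ in rank $n$ is
$$\gamma_n(K)=\max_{\operatorname{rank}E=n} q^{s(E)}.$$
Up to a normalizing exponent, this is the constant defined by twisted heights on $K^n$. The analogue of Minkowski's theorem states that
\begin{equation}\label{eq:mink}
\gamma_n(K)\le q^{ng}.
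\end{equation}
We define the \emph{deficiency} $\delta_n(K)$ by $\gamma_n(K)=q^{ng-\delta_n(K)}$.

The problem of determining $\gamma_n(K)$ was posed by Hurlburt and Thunder \cite{HT}, who proposed a value and confirmed it in many cases. Lower bounds follow from Minkowski--Hlawka averaging, see \cite{Thunder} for the adelic method. Over an algebraically closed field, the theorems of Nagata \cite{Nagata} and Mukai--Sakai \cite{MS} give the stronger bound $s(E)\le (n-1)g$. The subbundles they provide need not be defined over $\F_q$, so they do not improve \eqref{eq:mink}. This leaves the question whether, for fixed $q$ and $n\ge2$, the bound \eqref{eq:mink} is always sharp, or at least sharp up to a factor $q^{o(g)}$.

We answer this question in the negative for all $q$ and all $n\ge 2$. Our main result is the inequality
$$N_1(K)\le (q^n+1)\left(\left\lceil \frac{\delta_n(K)}{n}\right\rceil+1\right).$$
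It implies that the deficiency has exact order $g$ in every asymptotically good sequence of function fields. For even $n$ we deduce that two function fields of the same genus can have Hermite constants that differ by an exponential factor, so no formula in $n$, $g$ and $q$ can give $\gamma_n(K)$. We do not determine the exact value of $\gamma_n(K)$ in general.

In Section 2 we express the deficiency in terms of bundles without sections and bound it from above. Section 3 contains the main inequality and its asymptotic form. In Section 4 we compare function fields of the same genus.

\section{Bundles without sections}

We call a vector bundle $E$ \emph{admissible} if $H^0(E\otimes L)=0$ for every line bundle $L$ with $\deg L\le 0$. Equivalently, $\mu(E)\le -1$. We will use F.~K.~Schmidt's theorem that $K$ has divisors of every degree \cite[Section 5.1]{Sti}. We also use the Riemann--Roch formula $\chi(E)=\deg E+n(1-g)$ for a bundle of rank $n$.

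\begin{lemma}\label{lem:adm}
The deficiency $\delta_n(K)$ is the minimum of $-\chi(E)$ over all admissible bundles $E$ of rank $n$. In particular, $\delta_n(K)\ge0$ and $\delta_{n+n'}(K)\le\delta_n(K)+\delta_{n'}(K)$.
\end{lemma}
\begin{proof}
Twisting by a line bundle does not change $s(E)$. Hence every value of $s$ is taken by a bundle with $\mu(E)=-1$. Such a bundle is admissible and satisfies $s(E)=\deg E+n=ng+\chi(E)$. Conversely, every admissible bundle satisfies $s(E)\ge ng+\chi(E)$. This proves the first claim. The others follow because an admissible bundle has $\chi(E)\le \dim H^0(E)=0$, and a direct sum of admissible bundles is admissible.
\end{proof}

The next lemma is the Minkowski--Hlawka argument in the form that we need. We include the proof for completeness.

\begin{lemma}\label{lem:MH}
For $n\ge2$ we have $\delta_n(K)\le\lceil\log_q h\rceil+1$.
\end{lemma}
\begin{proof}
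Put $d=\lceil\log_q h\rceil+1$ and choose a place $P$ of large degree $m$. Let $E_0=L_1\oplus\dots\oplus L_n$, where the degrees of the line bundles $L_i$ differ by at most one and $\chi(E_0)=m-d$. Since $n\ge2$, we have $2g-2<\deg L_i<m$ for large $m$. In particular, if $\deg L\le0$, then no nonzero section of $E_0\otimes L$ vanishes at $P$.

Let $\deg L=-j\le0$. If all the $L_i\otimes L$ have degree greater than $2g-2$, then $\dim H^0(E_0\otimes L)=m-d-nj$. Otherwise this dimension is at most $ng$, and it can be nonzero for at most $2g$ such values of $j$. Thus the number of pairs consisting of a class $L$ of degree at most zero and a nonzero section of $E_0\otimes L$ is at most
$$h\left(\frac{q^{m-d}}{1-q^{-n}}+2gq^{ng}\right)\le \frac23\,q^m+2ghq^{ng}.$$
For large $m$ this is less than $q^m$.

Each of these sections is annihilated by exactly a proportion $q^{-m}$ of the $\F_{q^m}$-linear forms on the fibre of $E_0$ at $P$. Hence some form $\lambda$ annihilates none of them. It is nonzero, because $H^0(E_0)\neq0$. The kernel of the surjection $E_0\to\F_{q^m}$ defined by $\lambda$ is an admissible bundle with Euler characteristic $-d$. Now apply Lemma \ref{lem:adm}.
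\end{proof}

\section{Many rational places}

We now average the number of zeroes over all sections of a twisted admissible bundle. This is the argument behind Plotkin's bound \cite{Plotkin} in coding theory. Codes obtained by evaluating sections of vector bundles have been studied before, see for example \cite{Savin}.

\begin{lemma}\label{lem:avg}
Let $k\ge0$ be an integer with $n(k+1)>\delta_n(K)$. Then there is an integer $v\ge n(k+1)-\delta_n(K)$ with the following property. For every finite set $S$ of pairs $(P,j)$, where $P$ is a place of $K$ and $j$ is a positive integer,
$$\sum_{(P,j)\in S}\deg P\cdot\frac{q^{v-nj\deg P}-1}{q^v-1}\le k.$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem:adm} there is an admissible bundle $E$ of rank $n$ with $\chi(E)=-\delta_n(K)$. Choose a line bundle $L$ of degree $k+1$, and put $V=H^0(E\otimes L)$ and $v=\dim V$. Then
$$v\ge\chi(E\otimes L)=n(k+1)-\delta_n(K)>0.$$

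For a nonzero $\sigma\in V$, let $Z(\sigma)$ be its divisor of zeroes. Then $\sigma$ is a nonzero section of $E\otimes L(-Z(\sigma))$. Since $E$ is admissible, this forces $\deg Z(\sigma)\le k$.

On the other hand, the restriction of $E\otimes L$ to the divisor $jP$ has dimension $nj\deg P$ over $\F_q$. So at least $q^{v-nj\deg P}-1$ nonzero sections satisfy $Z(\sigma)\ge jP$. The degree of $Z(\sigma)$ is the sum of $\deg P$ over all pairs $(P,j)$ with $Z(\sigma)\ge jP$. Therefore
$$k(q^v-1)\ge\sum_{\sigma\ne0}\deg Z(\sigma)\ge\sum_{(P,j)\in S}\deg P\,\bigl(q^{v-nj\deg P}-1\bigr).\qedhere$$
\end{proof}

\begin{theorem}\label{thm:main}
For every function field $K$ and every $n\ge2$,
$$N_1(K)\le (q^n+1)\left(\left\lceil \frac{\delta_n(K)}{n}\right\rceil+1\right).$$
In particular, Minkowski's bound is not attained in rank $n$ if $N_1(K)>q^n+1$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:avg} with $k=\lceil\delta_n(K)/n\rceil+1$, taking for $S$ the pairs $(P,1)$ with $P$ rational. Then $v\ge2n$. The quotient $(q^{v-n}-1)/(q^v-1)$ increases with $v$ and equals $1/(q^n+1)$ for $v=2n$. Hence $N_1(K)/(q^n+1)\le k$.
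\end{proof}

For example, the function field $\F_2(x,y)$ with $y^2+y=(x^2+x)/(x^3+x+1)$ has genus two and six rational places. It therefore does not attain Minkowski's bound in rank two.

For sequences of function fields, places of all degrees contribute. Let $B_m(K)$ be the number of places of $K$ of degree $m$.

\begin{theorem}\label{thm:asym}
Let $K_1,K_2,\dots$ be function fields over $\F_q$ whose genera $g_i$ tend to infinity, and put $\beta_m=\liminf_i B_m(K_i)/g_i$. Then for every $n\ge2$,
$$n\sum_{m\ge1}\frac{m\beta_m}{q^{nm}-1}\le\liminf_i\frac{\delta_n(K_i)}{g_i}\le\limsup_i\frac{\delta_n(K_i)}{g_i}\le2\log_q(1+\sqrt q).$$
\end{theorem}
\begin{proof}
The last inequality follows from Lemma \ref{lem:MH} and Weil's estimate $h\le(1+\sqrt q)^{2g}$.

For the first, fix integers $w\ge M\ge1$. Apply Lemma \ref{lem:avg} to $K_i$ with $k=\lceil\delta_n(K_i)/n\rceil+w$, taking for $S$ all pairs $(P,j)$ with $j\deg P\le M$. Then $v\ge n(w+1)$. For $0\le a\le v$ we have $(q^{v-a}-1)/(q^v-1)\ge q^{-a}-q^{-v}$. It follows that
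$$\frac{\delta_n(K_i)}{n}+w+1\ge\sum_{mj\le M}mB_m(K_i)\left(q^{-nmj}-q^{-n(w+1)}\right).$$
All terms on the right are nonnegative. Divide by $g_i$ and take the lower limit over $i$. Letting first $w$ and then $M$ tend to infinity gives the claim.
\end{proof}

\begin{corollary}
Let $n\ge2$. If $g_i\to\infty$ and $\liminf_i N_1(K_i)/g_i>0$, then $\delta_n(K_i)$ has exact order $g_i$. If $q$ is a square and the sequence attains the Drinfeld--Vl\u{a}du\c{t} bound, as the tower in \cite{GS} does, then
$$\log_q\gamma_n(K_i)\le\left(1-\frac{\sqrt q-1}{q^n-1}+o(1)\right)ng_i.$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:asym} with $\beta_1>0$ and with $\beta_1=\sqrt q-1$, respectively.
\end{proof}

\section{Function fields of the same genus}

To show that the genus does not determine Hermite's constant, we need fields to compare with those of Section 3. We use hyperelliptic ones. The construction is related to Weil's observation that a theta divisor meets its translate by a difference of two points in a reducible set, see \cite[Lecture IV]{Mumford}.

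\begin{lemma}\label{lem:hyp}
Let $K/\F_q(x)$ be a separable quadratic extension of genus $g\ge2$ in which two rational places of $\F_q(x)$ ramify. Then $\delta_n(K)=0$ for every even $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:adm} it suffices to treat $n=2$. Let $\iota$ be the hyperelliptic involution, $H$ the pole divisor of $x$, and $P,Q$ the two ramified rational points of $X$. Let $\varphi$ be the $q$-Frobenius acting on geometric points, and put $\psi=\iota\varphi$. Then $\psi$ fixes $P$ and $Q$. Moreover, every divisor $A$ defined over $\F_q$ satisfies
\begin{equation}\label{eq:norm}
A+\psi A=A+\iota A\sim(\deg A)H.
\end{equation}

Consider the divisor $C=(g-2)H+P+Q$. It has degree $2g-2$, and it is not canonical because $P+Q\not\sim 2P\sim H$. So its Riemann--Roch space has dimension $g-1$ and is spanned by $1,x,\dots,x^{g-2}$. Since $x$ ramifies at $P$, every effective divisor equivalent to $C$ has odd multiplicity at $P$.

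Next we find a divisor $M$ of degree $g-1$, defined over $\F_{q^2}$, with $M+\psi M\sim C$. On the Jacobian we have $\psi=-\varphi$, so $1+\psi$ is an isogeny. Choose a geometric point $z$ of the Jacobian such that $(1+\psi)z$ is the class of $P+Q-H$. This class is fixed by $\psi$, whence $(\varphi^2-1)z=(\psi^2-1)z=0$. Thus $z$ is rational over $\F_{q^2}$. As the field is finite, $z$ is represented by a divisor $Z$ over $\F_{q^2}$. By \eqref{eq:norm} we can take $M=Z+A_0$, where $A_0$ is any divisor of degree $g-1$ over $\F_q$.

Let $\pi\colon X_{\F_{q^2}}\to X$ be the constant field extension and put $E=\pi_*\mathcal O(M)$. This is a bundle of rank two with $\chi(E)=0$. Suppose that it is not admissible. By the projection formula, there are then a divisor $A$ over $\F_q$ of degree $-j\le0$ and an effective divisor $D$ over $\F_{q^2}$ with $D\sim M+A$. By \eqref{eq:norm}, the effective divisor $D+\psi D+jH$ is equivalent to $C$. But its multiplicity at $P$ is even, because $\psi$ fixes $P$ and $x$ ramifies at $P$. This is a contradiction. Hence $E$ is admissible and $\delta_2(K)=0$.
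\end{proof}

\begin{theorem}
For every prime power $q$ and every $n\ge2$ there is a constant $c>0$ such that, for all sufficiently large $g$, some function field $K$ of genus $g$ over $\F_q$ satisfies
$$\gamma_n(K)\le q^{(n-c)g}.$$
If $n$ is even, there is also a function field $K'$ of genus $g$ over $\F_q$ with $\gamma_n(K')\ge q^{cg}\gamma_n(K)$.
\end{theorem}
\begin{proof}
By \cite{EHKPWZ} there is a constant $a>0$, depending on $q$, such that for every large $g$ some function field $K$ of genus $g$ over $\F_q$ has $N_1(K)\ge ag$. Theorem \ref{thm:main} gives
$$\delta_n(K)>\frac{na}{q^n+1}\,g-2n,$$
so any $c$ with $0<c<na/(q^n+1)$ works.

For $K'$ take $\F_q(x,y)$ defined as follows. If $q$ is odd, let $y^2=xf(x)$ with $f$ irreducible of degree $2g$. If $q$ is even, let $y^2+y=x^{2g-1}+1/x$. In both cases the genus is $g$, and the zero and the pole of $x$ ramify. For even $n$, Lemma \ref{lem:hyp} gives $\gamma_n(K')=q^{ng}$.
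\end{proof}

\begin{remark}
The two bounds in Theorem \ref{thm:asym} are far apart, and we do not know whether $\delta_n(K_i)/g_i$ converges in an optimal tower. For fixed odd $n\ge3$, we also do not know whether Minkowski's bound is attained by function fields of arbitrarily large genus.
\end{remark}

\end{document}
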